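\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
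\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Rationality of moduli of parabolic principal bundles]{Rationality of moduli of parabolic principal bundles on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moduli spaces of parabolic vector bundles with fixed determinant and a full flag are rational, but for other structure groups very little is known. We prove that on an elliptic curve the moduli space of parabolic $G$-bundles with a full flag is rational for every simply connected semisimple group $G$ with no factor of type $E_7$ or $E_8$, for any number of marked points and any weights. This includes all spin groups, $F_4$ and $E_6$. We also show that the generic fibre of the forgetful map to Looijenga's weighted projective space is rational in types $A$, $C$ and $G_2$, and is not even stably rational in any other type.
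\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple complex group. A parabolic $G$-bundle on a smooth projective curve $X$ with marked points $p_1,\dots,p_s$ is a principal $G$-bundle with a reduction of its fibre at each $p_i$ to a parabolic subgroup. A choice of weights gives a stability condition and a projective moduli space, constructed by Mehta and Seshadri \cite{MS} for vector bundles and in \cite{BR,TW,BaS} in general. These varieties are unirational, and the basic question about their birational geometry is whether they are rational. For vector bundles with fixed determinant this was proved by Boden and Yokogawa \cite{BY} in the presence of a full flag, and by King and Schofield \cite{KS} and Hoffmann \cite{Ho} under a coprimality condition. Biswas and Hoffmann \cite{BH} treated certain symplectic bundles. The groups $\SL_r$ and $\Sp_{2m}$ are special: their torsors are locally trivial in the Zariski topology. No other simple group has this property, and we know of no published rationality theorem for parabolic bundles in positive genus with structure group $\Spin_n$ ($n\ge7$), $F_4$ or $E_6$.

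On an elliptic curve without marked points, the moduli space for a simple group is a weighted projective space, by a theorem of Looijenga \cite{Lo}. Alvarenga, Kaur and Loray \cite{AKL} recently added one parabolic point for $G=\SL_3$. They showed that the moduli space is the $\PP^1$-bundle $\PP(T\PP^2)$ over Looijenga's space $\PP^2$, and in particular is rational. In this article we ask how much of this picture holds for an arbitrary group. It turns out that the description as a projective bundle fails for most groups, even birationally, while rationality persists for a different reason.

\subsection{Rationality of the moduli space}
From now on $X$ is a complex elliptic curve with origin $p=p_1$. Let $\bmu=(\mu_1,\dots,\mu_s)$ be a system of parabolic weights. We always assume that $\mu_1$ is interior to the fundamental alcove, so that the flag at $p$ is full; the other flags may be partial. Denote by $M_G^{\bmu}$ the moduli space of $\bmu$-semistable parabolic $G$-bundles. Our main result is the following (see Theorems \ref{thm:spin}, \ref{thm:F4} and \ref{thm:E6} for the main cases).

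\begin{THM}\label{thmA}
Let $G$ be a simply connected semisimple group with no factor of type $E_7$ or $E_8$. Then $M_G^{\bmu}$ is rational, for every elliptic curve, every set of marked points and every $\bmu$ as above.
\end{THM}

It follows that the variety of semistable $G$-bundles framed at $p$, the elliptic analogue of the group $G$ studied in \cite{FGL}, is also rational (Corollary \ref{cor:framed}). We do not settle the cases $E_7$ and $E_8$. For these we only reduce the question to one marked point, and Remark \ref{rem:E7} explains where the method stops.

\subsection{Description of the geometry of the moduli space}
The proof rests on the fact that a function on $X$ with at most one simple pole is constant. The flag at $p$ singles out sections, with a simple pole, of a vector bundle associated with the $G$-bundle. The quadratic and cubic invariants of these sections have at most a simple pole, so they are constant. The sections therefore reduce the structure group on $X\setminus\{p\}$ to a smaller reductive group. For orthogonal bundles this gives the following description (see Theorem \ref{thm:halving}).

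\begin{THM}\label{thmB}
Let $m\ge3$ and let $j\le m$ be even. Consider the moduli stack of topologically trivial orthogonal bundles of rank $2m$ with a $j$-dimensional isotropic subspace at $p$. It is birational to an affine bundle of rank $\binom j2$ over the moduli stack of topologically trivial orthogonal bundles of rank $2m-j$ with an arbitrary $j$-dimensional subspace at $p$. This equivalence is compatible with spin structures.
\end{THM}

For $j=m$ the rank is halved and the parabolic structure disappears. One may view this as an orthogonal counterpart, special to genus one, of the inductive steps in \cite{BY,KS}. In the same way we reduce $E_6$ to $F_4$, and $F_4$ to $\SL_3$.

\subsection{The forgetful map}
Forgetting the flags gives a rational map $\Pi$ from $M_G^{\bmu}$ to Looijenga's space. The next result shows that Theorem \ref{thmA} cannot be proved fibre by fibre along $\Pi$ (see Section \ref{sec:fibres}).

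\begin{THM}\label{thmC}
Let $G$ be simple and simply connected. If $G$ is $\SL_r$, $\Sp_{2m}$ or $G_2$, the generic fibre of $\Pi$ is rational over the function field of the base. In all other cases it is not stably rational over that field.
\end{THM}

This follows readily from the work of Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} and of Anderson, Florence and Reichstein \cite{AFR} on the adjoint quotient of a Lie algebra. The new content of Theorem \ref{thmA} thus lies in the groups $\Spin_n$ ($n\geq 7$), $F_4$ and $E_6$.

\section{Semistable principal bundles on an elliptic curve}

In this section we fix our conventions on function fields and recall the structure of a general $G$-bundle on $X$. We write $X^\circ=X\setminus\{p\}$ and fix a local coordinate $t$ at $p$. The \emph{polar part} of a section with at most a simple pole at $p$ is its coefficient of $t^{-1}$.

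\subsection{Function fields}
For a field $K$, we denote by $K\pt d$ a purely transcendental extension of transcendence degree $d$. A field is \emph{rational} if it is of the form $\C\pt d$.

Each irreducible stack in this article has a dense open substack of the form $[Z/\Gamma]$, with $Z$ a variety and $\Gamma$ a linear algebraic group. Its function field is $\C(Z)^\Gamma$, and by Rosenlicht's theorem this field separates general isomorphism classes. Since we are in characteristic zero, a dominant morphism of such stacks which is generically injective on isomorphism classes induces an isomorphism of function fields.

Suppose that $\Gamma$ acts generically freely on an irreducible variety $Z$, and put $K=\C(Z)^\Gamma$. Let $Z'\to Z$ be a dominant equivariant morphism whose general fibre is irreducible of dimension $d$. Since $Z$ is generically a $\Gamma$-torsor, $Z'$ descends to a $K$-variety with function field $\C(Z')^\Gamma$.

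\begin{lem}\label{lem:noname}
We have $\C(Z')^\Gamma=K\pt d$ in each of the following cases:
\begin{enumerate}
\item $Z'$ is an equivariant affine bundle, or a flag bundle of an equivariant vector bundle;
\item the general fibre is a projective homogeneous space of a semisimple group, and there is an equivariant rational section.
\end{enumerate}
\end{lem}

\begin{proof}
Case (1) is the no-name lemma \cite{CS}: the bundle descends to an affine space or a vector space over $K$. In case (2) we obtain a projective homogeneous $K$-variety with a rational point, and its open Bruhat cell is an affine space over $K$ \cite[\S21]{Bo}.
\end{proof}

\subsection{Looijenga's moduli space}
Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup, $N$ the normalizer of $T$, and $W=N/T$. The abelian variety
\[Y=\Jac(X)\otimes_\Z X_*(T)\]
parametrizes $T$-bundles of degree $0$ trivialized at $p$. For $y\in Y$, let $\cP_y$ be the induced $G$-bundle.

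\begin{thm}[\cite{Lo,BeS,La,FM}]\label{thm:Looijenga}
The moduli space of semistable $G$-bundles on $X$ is $Y/W$. If $G$ is simple, it is a weighted projective space.
\end{thm}

For an irreducible $N$-variety $Z$ we put
\[\KK(Z)=\C(Y\times Z)^N .\]

\begin{prop}\label{prop:model}
Let $Z$ be an irreducible $G$-variety. The stack of pairs $(\cP,z)$, where $\cP$ is a $G$-bundle and $z\in\cP_p\times^GZ$, has function field $\KK(Z)$.
\end{prop}

\begin{proof}
For general $y$, the bundle $\ad\cP_y$ is the sum of $\Lie T\otimes\cO_X$ and of nontrivial line bundles of degree $0$. Hence $H^1(\Lie T\otimes\cO_X)=H^1(\ad\cP_y)$, and $Y$ dominates the irreducible stack $\Bun_G$. Also $H^0(\ad\cP_y)=\Lie T$, so an isomorphism $\cP_y\to\cP_{y'}$ must normalize $T$. Such isomorphisms therefore correspond, through their values at $p$, to the elements $n\in N$ with $ny=y'$.
\end{proof}

\begin{rem}\label{rem:free}
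Let $T_0\subset T$ be the subgroup acting trivially on $Z$. Then $N/T_0$ acts generically freely on $Y\times Z$, because $W$ acts faithfully on $Y$ and a faithful torus action is generically free. We use this without comment when applying Lemma \ref{lem:noname}.
\end{rem}

\section{The moduli space of parabolic principal bundles}

In this section we show that the birational type of $M_G^{\bmu}$ is governed by the single field $\KK(G/B)$. We then compute this field in types $A$, $C$ and $G_2$.

\subsection{Parabolic stability}
Each weight $\mu_i$ lies in the fundamental alcove and takes values $<1$ on all roots. It determines a parabolic subgroup $P(\mu_i)\supset B$, with $P(\mu_1)=B$. A parabolic bundle is a $G$-bundle $\cP$ with flags $\varphi_i\in\cP_{p_i}/P(\mu_i)$.

Let $\sigma$ be a reduction of $\cP$ to a maximal parabolic subgroup. Consider the subsheaf of $\ad\cP$ preserving the flags, and let $\mathcal F_\sigma$ be its quotient by the subsheaf which also preserves $\sigma$. This is a parabolic vector bundle, whose weights at $p_i$ are the fractional parts of the numbers $\alpha(\mu_i)$ for certain roots $\alpha$. The parabolic bundle is \emph{stable} if every $\mathcal F_\sigma$ has positive parabolic degree. Stability is an open condition, and the stable isomorphism classes form an open subset of the irreducible variety $M_G^{\bmu}$ \cite{TW,BaS}.

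\begin{lem}\label{lem:stable}
A general parabolic bundle is stable.
\end{lem}

\begin{proof}
All weights of $\mathcal F_\sigma$ at $p$ are positive. If $\sigma$ violates stability, then $\deg\mathcal F_\sigma<0$, and so $H^1(\mathcal F_\sigma)\ne0$ by Riemann--Roch. This group is the cokernel of the tangent map from the deformations of $(\cP,\varphi,\sigma)$, with the relative positions at the marked points fixed, to the deformations of $(\cP,\varphi)$. By generic smoothness, none of the countably many families of such triples dominates the stack of parabolic bundles.
\end{proof}

\subsection{Reduction to a single parabolic point}

\begin{prop}\label{prop:onepoint}
We have $\C(M_G^{\bmu})=\KK(G/B)\pt d$, where $d=\sum_{i\ge2}\dim G/P(\mu_i)$.
\end{prop}

\begin{proof}
For $q\in X$, the restriction of the Poincar\'e $\mathbb G_m$-bundle to $\Jac(X)\times\{q\}$ is a commutative extension $\mathcal G_q$ of $\Jac(X)$ by $\mathbb G_m$, and $q\mapsto\mathcal G_q$ is additive \cite[Ch.~VII]{Se}. The restriction of the universal $T$-bundle to $Y\times\{q\}$ is the $W$-equivariant $T$-torsor $\mathcal G_q\otimes X_*(T)$. Taking generic fibres, we get a homomorphism
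\[X(\C)\longrightarrow H^1\bigl(W,T(\C(Y))\bigr).\]
The source is divisible and the target is killed by $|W|$, so this homomorphism is zero. Thus the universal $T$-bundle has a $W$-equivariant rational trivialization along each $Y\times\{p_i\}$.

By Lemma \ref{lem:stable} and the proof of Proposition \ref{prop:model}, we obtain
\[\C(M_G^{\bmu})=\KK\Bigl(G/B\times\prod_{i\ge2}G/P(\mu_i)\Bigr).\]
The projection of this product to $G/B$ has an equivariant section, and we conclude by Lemma \ref{lem:noname}(2).
\end{proof}

The moduli space for a product of groups is the product of the moduli spaces. To prove Theorem \ref{thmA} it therefore suffices to show that $\KK(G/B)$ is rational when $G$ is simple and not of type $E_7$ or $E_8$.

\subsection{The groups $\SL_r$, $\Sp_{2m}$ and $G_2$}
These cases are essentially contained in \cite{CKPR,AFR}. We give a short proof, since the following variant of a computation in \cite{AFR} is needed again for $F_4$.

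\begin{lem}\label{lem:Q4}
Let $T'$ be a two-dimensional torus whose character group is generated by $\chi_1,\chi_2,\chi_3$, with $\chi_1\chi_2\chi_3=1$. Let $N'$ be an extension of a finite group $W'$ by $T'$. Suppose that $N'$ acts linearly on $\C^6$, with coordinates $z_i,z_i'$ of weights $\chi_i,\chi_i^{-1}$, and preserves the quadric $Q=\{\sum z_iz_i'=0\}\subset\PP^5$. Then $Q/T'$ is $W'$-equivariantly birational to $\PP(R_1)\times\PP(R_2)$, where $R_1,R_2$ are two-dimensional representations of $W'$.
\end{lem}

\begin{proof}
Send a point of $Q$ to
\[\bigl([z_1z_1':z_2z_2':z_3z_3'],\ [z_1z_2z_3:z_1'z_2'z_3']\bigr).\]
The first entry lies on the line where the coordinates sum to zero, and $W'$ acts linearly on both sets of monomials. Two general points with the same image differ, after rescaling, by $(z_i,z_i')\mapsto(r_iz_i,r_i^{-1}z_i')$ with $(r_1r_2r_3)^2=1$. After a further rescaling by $\pm1$ we have $r_1r_2r_3=1$, so they lie in one $T'$-orbit. The map is dominant by dimension.
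\end{proof}

\begin{prop}\label{prop:easy}
If $G$ is $\SL_r$, $\Sp_{2m}$ or $G_2$, then $\KK(G/B)$ is purely transcendental over $\C(Y)^W$. In particular it is rational.
\end{prop}

\begin{proof}
For $\SL_r$ and $\Sp_{2m}$, let $V$ be the standard representation. The map $G/B\to\PP(V)$ is a tower of projectivized equivariant vector bundles. The centre acts trivially on these bundles once they are twisted by $\cO(1)$. Hence $\KK(G/B)$ is purely transcendental over $\KK(\PP(V))$. For $\SL_r$ the torus has a dense orbit in $\PP(V)$. For $\Sp_{2m}$ the products of opposite weight coordinates identify $\PP(V)/T$ birationally with $\PP^{m-1}$, on which $W$ acts linearly. In both cases Lemma \ref{lem:noname} applies.

For $G_2$, the variety $G/B$ is the incidence variety between a quadric $Q_5\subset\PP^6$ and a five-dimensional homogeneous family $\Phi$ of lines on it. Both projections are projectivized equivariant vector bundles of rank $2$. Let $Q\subset Q_5$ be the hyperplane section where the coordinate of weight zero vanishes. A general line of $\Phi$ meets $Q$ once, so $\Phi$ is $N$-equivariantly birational to the $\PP^1$-bundle $G/B|_Q$. Thus $\KK(G/B)=\KK(\Phi)\pt1=\KK(Q)\pt2$, and Lemma \ref{lem:Q4} gives $\KK(Q)=\C(Y)^W\pt2$.
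\end{proof}

\section{Geometry of the moduli space of parabolic spin bundles}

In this section we prove Theorem \ref{thmB} and deduce Theorem \ref{thmA} for the spin groups. An \emph{orthogonal bundle} is a vector bundle with a nondegenerate symmetric $\cO_X$-valued form.

\subsection{Lowering the rank}
Let $V$ be an orthogonal bundle of rank $n$ and $\Lambda\subset V_p$ an isotropic subspace of dimension $j$. Let $V^+\subset V(p)$ be the sheaf of sections with polar part in $\Lambda$. Since $\Lambda$ is isotropic, the scalar product of two sections of $V^+$ has at most a simple pole. The form on
\[U=H^0(X,V^+)\]
therefore takes constant values. We consider two stacks:
\begin{itemize}
\item $\mathcal A$ classifies the pairs $(V,\Lambda)$ such that $H^0(V)=0$ and the form on $U$ is nondegenerate;
\item $\mathcal B$ classifies the pairs $(V',U')$, where $V'$ is an orthogonal bundle of rank $n-j$ with $H^0(V')=0$, and $U'\subset V'_p$ is a nondegenerate subspace of dimension $j$.
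\end{itemize}
All these conditions are open.

\begin{thm}\label{thm:halving}
There is a morphism $\mathcal A\to\mathcal B$ which is an affine bundle of rank $\binom j2$. If $(V,\Lambda)$ maps to $(V',U')$, there are natural isomorphisms
\begin{equation}\label{eq:halving}
V|_{X^\circ}\cong\bigl((U\otimes\cO_X)\perp V'\bigr)|_{X^\circ},\qquad \Lambda\cong U',\qquad \Lambda^\perp/\Lambda\cong U'^{\perp},
\end{equation}
the first and last being isometries. If $j$ is even, then $V$ is a deformation of $(U\otimes\cO_X)\perp V'$.
\end{thm}

\begin{proof}
Let $V^-\subset V$ be the dual of $V^+$, and put $D=V^+/V^-$. This is a vector space of dimension $2j$, and the polar part of the scalar product is a nondegenerate form on it. The orthogonal bundles lying between $V^-$ and $V^+$ correspond to the Lagrangian subspaces of $D$. If $V_1$ is any of them, then $V^+$ is the sheaf of sections of $V_1(p)$ with polar part in an isotropic subspace $\Lambda_1$ of dimension $j$. The quadratic space $\Lambda_1^\perp/\Lambda_1=V^-/V^+(-p)$ does not depend on $V_1$.

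Let $(V,\Lambda)\in\mathcal A$. As $H^0(V)=H^1(V)=0$, the polar part gives an isomorphism $U\to\Lambda$. Scalar products of elements of $U$ are constant, so the image of $U$ in $D$ is a Lagrangian transversal to $V/V^-$. Let $V_1$ be the corresponding orthogonal bundle. It contains the nondegenerate bundle $U\otimes\cO_X$, hence
\[V_1=(U\otimes\cO_X)\perp V'.\]
From $H^0(V^+)=U$ we get $H^0(V')=0$. Then $H^1(V')=0$, so every vector of $V'_p$ is the polar part of a section of $V'(p)$. Using $H^0(V^+)=U$ again, we find $\Lambda_1\cap V'_p=0$. Thus $\Lambda_1$ is the graph of a linear map $U\to V'_p$, which changes the sign of the form because $\Lambda_1$ is isotropic. We define $U'$ to be its image. The isomorphisms \eqref{eq:halving} are now clear.

Conversely, let $(V',U')\in\mathcal B$. Let $U$ be $U'$ with the opposite form, put $V_1=(U\otimes\cO_X)\perp V'$, and let $\Lambda_1$ be the diagonal of $U\oplus U'$. These data define $V^\pm$ and $D$. The $U$-component of a global section of $V^+$ has at most a simple pole, so it is constant. The section then has no pole at all, and hence $H^0(V^+)=U$. Moreover $U$ maps isomorphically onto $V_1/V^-=\Lambda_1^*$. So an orthogonal bundle $V$ between $V^-$ and $V^+$ has $H^0(V)=0$ exactly when its Lagrangian is transversal to $V_1/V^-$. These Lagrangians form an affine space of dimension $\binom j2$, which is the fibre of $\mathcal A\to\mathcal B$. Both constructions work in families, since $H^1(V^+)=0$.

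Finally, two transversal Lagrangians of $D$ lie in the same connected family when $j$ is even.
\end{proof}

\subsection{Spin structures}
The curve $X^\circ$ has the homotopy type of a wedge of two circles. An orthogonal bundle $V$ of rank $n\ge3$ with trivial determinant therefore has continuous orthonormal frames over $X^\circ$.

\begin{defi}
We denote by $\mathfrak s(V)$ the set of homotopy classes of such frames, modulo the action of constant matrices in $\Or_n$.
\end{defi}

This is a torsor under $H^1(X^\circ,\Z/2)=H^1(X,\Z/2)$. In families it forms a finite covering, which is algebraic by Riemann's existence theorem. If $V$ is oriented and topologically trivial, then $\mathfrak s(V)$ is the set of isomorphism classes of its lifts to a $\Spin_n$-bundle. Indeed, a lift has a unique homotopy class of sections over $X^\circ$, and the resulting map is a map of $H^1(X,\Z/2)$-torsors.

Adding a constant frame of $U$ gives a bijection $\mathfrak s(V')\to\mathfrak s(V)$ in \eqref{eq:halving}, provided $V'$ has rank at least $3$. For even $j$, the bundle $V$ is topologically trivial if and only if $V'$ is, since they have the same Stiefel--Whitney classes. A general topologically trivial $V'$ of even rank is a sum of nontrivial line bundles of degree $0$, so it has no sections. Theorem \ref{thmB} now follows from Theorem \ref{thm:halving}.

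For $l\ge2$, let $Y_l$ be the variety $Y$ for $\Spin_{2l}$, and let $N_l=\Or_2^l\rtimes S_l$ be the normalizer in $\Or_{2l}$ of the torus $T_l=\SO_2^l$. The groups $\Spin_{2l}\subset\Spin_{2l+1}$ share a maximal torus, and $g\mapsto(\det g,g)$ identifies $N_l$ with the normalizer of $T_l$ in $\SO_{2l+1}$. So $W_l=N_l/T_l$ is the Weyl group of type $B_l$, and $Y_l/W_l$ is rational by Theorem \ref{thm:Looijenga}.

\begin{lem}\label{lem:unoriented}
Consider the pairs $(V,\sigma)$, where $V$ is a topologically trivial orthogonal bundle of rank $2l$ and $\sigma\in\mathfrak s(V)$. A general pair is of the form $(V_y,\sigma_y)$, induced by $\cP_y$ for some $y\in Y_l$. For general $y$, the isomorphisms $(V_y,\sigma_y)\to(V_{y'},\sigma_{y'})$ correspond, through their values at $p$, to the elements $n\in N_l$ with $ny=y'$.
\end{lem}

\begin{proof}
Orientation-preserving isomorphisms of pairs lift to the spin bundles, so for these the claim follows from the proof of Proposition \ref{prop:model}. A reflection $r\in N_l$ induces an automorphism of $\Spin_{2l}$ which takes $\cP_y$ to $\cP_{ry}$. This gives an orientation-reversing isometry $V_y\to V_{ry}$ with value $r$ at $p$. It changes frames by the constant matrix $r$, and hence takes $\sigma_y$ to $\sigma_{ry}$.
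\end{proof}

\subsection{Rationality for the spin groups}
For $m\ge3$ and $2\le i\le m$, consider the stack of pairs $(V,\sigma)$ of rank $2m$ as above, together with an isotropic flag $\Lambda_1\subset\dots\subset\Lambda_i\subset V_p$, where $\dim\Lambda_k=k$. It is irreducible, being dominated by the stack of $\Spin_{2m}$-bundles with a full flag. Let $R_{m,i}$ be its function field.

\begin{prop}\label{prop:R}
The field $R_{m,i}$ is rational.
\end{prop}

\begin{proof}
Let $j$ be the even one of $i$ and $i-1$, and put $2l=2m-j\ge4$. Apply Theorem \ref{thm:halving} to $\Lambda=\Lambda_j$. By \eqref{eq:halving}, the isotropic flag becomes a full flag of $U'$ together with, if $i=j+1$, an isotropic line $e\subset U'^\perp$. Define $\Or_{2l}$-varieties $Z\to Z_0$ as follows.
\begin{itemize}
\item If $i=j$, then $Z$ is the variety of flags $U_1\subset\dots\subset U_j\subset\C^{2l}$, and it maps to $Z_0=\PP^{2l-1}$ by $U_1$.
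\item If $i=j+1$, then $Z_0\subset\PP^{2l-1}$ is the quadric of isotropic lines $e$, and $Z$ is the bundle of flags $U_1\subset\dots\subset U_j\subset e^\perp$.
\end{itemize}
By Lemma \ref{lem:unoriented}, $R_{m,i}$ is the field of $N_l$-invariants of an equivariant affine bundle over a dense open subset of $Y_l\times Z$.

The group $N_l/\{\pm1\}$ acts generically freely on $Y_l\times Z_0$. The element $-1$ acts trivially on the affine bundle, whose points are Lagrangians of $D$. It also acts trivially on the vector bundle $\C^{2l}\otimes\cO(1)$, respectively $e^\perp\otimes\cO(1)$, on $Z_0$. By Lemma \ref{lem:noname}, $R_{m,i}$ is purely transcendental over $\C(Y_l\times Z_0)^{N_l}$.

Write the quadratic form as $\sum z_kz_k'$. The map $[z_1z_1':\dots:z_lz_l']$ identifies $Z_0/T_l$ birationally with $\PP^{l-1}$, respectively with the hyperplane where the coordinates sum to zero. The group $W_l$ permutes the coordinates. So $\C(Y_l\times Z_0)^{N_l}$ is purely transcendental over the rational field $\C(Y_l)^{W_l}$.
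\end{proof}

\begin{thm}\label{thm:spin}
For $G=\Spin_n$ with $n\ge7$, the field $\KK(G/B)$ is rational.
\end{thm}

\begin{proof}
\textbf{Case $n=2m$.} A Lagrangian subspace of $V_p$ determines an orientation of $V$. Hence $\Spin_{2m}$-bundles with a full flag correspond bijectively, up to isomorphism, to the objects defining $R_{m,m}$. Thus $\KK(G/B)=R_{m,m}$.

\textbf{Case $n=2m+1$.} Here $N$ acts through $N_m$, which preserves the decomposition $\C^{2m+1}=\C\perp\C^{2m}$. For a general maximal isotropic subspace $\Lambda$, the space $\Lambda'=\Lambda\cap\C^{2m}$ has dimension $m-1$. Let $Z$ be the variety of such $\Lambda$ together with a full flag of $\Lambda'$. Both $G/B$ and $Z$ are flag bundles over the variety of $\Lambda$, so $\KK(G/B)\cong\KK(Z)\pt{m-1}$.

For fixed $\Lambda'$, the subspaces $\Lambda$ form the conic of isotropic lines in $\C\perp(\Lambda'^\perp/\Lambda')$, where $\Lambda'^\perp$ is taken in $\C^{2m}$. The element $-1\in N_m$ fixes $Y_m$ and the flag of $\Lambda'$, and the quotient of the conic by it is $\PP(\Lambda'^\perp/\Lambda')$. Twisting $\Lambda'^\perp/\Lambda'$ by the first line of the flag and applying Lemma \ref{lem:noname} to $N_m/\{\pm1\}$, we get $\KK(Z)=R_{m,m-1}\pt1$.
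\end{proof}

\section{The moduli space is rational in type $F_4$}

In this section $G=F_4$. We show that a general bundle with a suitable line at $p$ is a Hecke modification of a bundle induced from $\SL_3$. We then compute the resulting field of invariants.

\subsection{The Albert algebra}\label{sec:albert}
We recall some classical facts, see \cite{SV} and \cite[Ch.~IX]{KMRT}. Let $U$ and $E$ be three-dimensional vector spaces with bases $(u_k)$ and $(w_k)$. The exceptional Jordan algebra is
\[J=A\oplus\Hom(E,U)\oplus\Hom(U,E),\qquad A=\End(U),\]
with unit $1\in A$ and cubic norm $\det a+\det b+\det c-\operatorname{tr}(abc)$. We have $G=\Aut(J)$. Orthogonal complements refer to the trace form, and $\{i,j,k\}=\{1,2,3\}$ throughout.

The stabilizer of the subalgebra $A$ is
\[H=\bigl((\SL(U)\times\SL(E))/\mu_3\bigr)\rtimes\langle\vartheta\rangle,\qquad \vartheta(a,b,c)=(a^{\mathsf T},c^{\mathsf T},b^{\mathsf T}),\]
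and its pointwise stabilizer is $\SL(E)$. As an $H$-module,
\[\Lie G=\mathfrak{sl}(U)\oplus\mathfrak{sl}(E)\oplus(\Sym^2U\otimes E)\oplus(\Sym^2U\otimes E)^*.\]
We take for $T$ the image of the product $T_U\times T_E$ of the diagonal tori, and write $\varepsilon_k$ and $\eta_k$ for the weights of $u_k$ and $w_k$. Let $L=J^T$ be the diagonal matrices in $A$, and let $A'$ be the span of the off-diagonal matrix units $m_{ij}$.

In Bourbaki's numbering, $G/P_4$ is the variety of lines $e\subset J$ spanned by a traceless element of rank one. The variety $G/P_1$ is the projectivized minimal nilpotent orbit. A minimal nilpotent $\xi$ satisfies $\xi^2=0$ on $J$, and its image $\Sigma=\xi J$ is the standard six-dimensional representation of the factor $\Sp_6$ of $P_1$. We identify $[\xi]$ with $\Sigma$. The incidence variety $\{e\subset\Sigma\}$ is a $\PP^5$-bundle over $G/P_1$, and a bundle of five-dimensional quadrics over $G/P_4$. Both bases have dimension $15$.

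The stabilizer of $L$ is $\Spin_8\rtimes S_3$, and $L^\perp=V_1\oplus V_2\oplus V_3$ is the sum of the three eight-dimensional representations, with $m_{ij}\in V_k$. An element of $L^\perp$ has rank at most one if and only if its three components are isotropic with pairwise zero products. Let
\[\Omega\subset G/P_4\cap\PP(L^\perp)\]
be the open subset where all three components are nonzero. It is a $\mathbb G_m^2$-bundle over the $11$-dimensional flag variety of $\Spin_8$ attached to the three outer nodes. So $\Omega$ is irreducible of dimension $13$. Its complement has dimension $10$.

The long roots $\pm(\eta_k+2\varepsilon_k)$ define a subgroup $S\cong\SL_3$ of $G$. Let $\mathbb O\subset\Lie S$ be its minimal nilpotent orbit, of dimension $4$. It is stable under
\[\Gamma=T\rtimes(S_3\times\langle\vartheta\rangle)\subset H,\]
where a permutation $\pi$ acts on both $U$ and $E$ by $\operatorname{sgn}(\pi)\pi$.

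\begin{lem}\label{lem:xi}
Let $\xi\in\mathbb O$ be general and $\Sigma=\xi J$. Then $\xi L=0$, the map $\xi\colon A'\to\Sigma$ is bijective, and $\Sigma\cap A^\perp=0$. The element of $\Sigma$ with $A$-component $m_{ij}$ has a $\Hom(U,E)$-component whose image is $\C w_j$.
\end{lem}

\begin{proof}
The weight spaces of weights $\varepsilon_i-\varepsilon_j$, $\eta_j-\varepsilon_k$ and $\varepsilon_k-\eta_i$ span an irreducible $S$-module $M_{ij}\subset V_k$. The group $S$ acts trivially on all weight spaces of $J$ outside these six modules. On $M_{ij}$ the element $\xi$ acts by a matrix of rank one with no zero entry. So the six vectors $\xi m_{ij}$ form a basis of $\Sigma$, and each has a nonzero component in all three weight spaces of $M_{ij}$.
\end{proof}

\subsection{A family of Hecke modifications}
Let $G'=\PGL(E)\rtimes\Z/2$ be the automorphism group of the Jordan algebra $\End(E)$. The normalizer of its diagonal torus $T'$ is $N'=\Gamma/T_U$. Let $Y'$ be the variety $Y$ for $\SL(E)$. With its action of $W'=N'/T'=S_3\times\{\pm1\}$, it is also the variety $Y$ for $G_2$. Hence $Y'/W'$ is rational.

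Let $\fX$ be the variety of general $\SL(E)$-bundles $\cE$ with a trivialization at $p$. It has dimension $8$, and by Proposition \ref{prop:model} it is $G'$-equivariantly birational to $(G'\times Y')/N'$. The group $N'$ acts generically freely on $Y'\times G'/N'$, as in Remark \ref{rem:free}, and hence also on $\fX$. The extensions of the trivialization to the divisor $2p$ form an $N'$-equivariant affine bundle over $\fX$. It descends to the quotient, so after shrinking $\fX$ we may fix an equivariant section of it.

Let $(\cE,\xi,[a])$ be a general point of
\[R=\fX\times\mathbb O\times\PP(A').\]
The bundle of Albert algebras
\[\cJ_0=(A\otimes\cO_X)\oplus\mathcal Hom(\cE,U\otimes\cO_X)\oplus\mathcal Hom(U\otimes\cO_X,\cE)\]
is trivialized over $2p$. Extend this to a formal trivialization, by extending that of $\cE$. Let $\cJ\subset\cJ^+$ be the bundles which agree with $\cJ_0$ on $X^\circ$ and whose completed stalks at $p$ are
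\[(1+\xi/t)\,J[[t]]\ \subset\ J[[t]]+t^{-1}\Sigma .\]
They depend only on the trivialization over $2p$. Since $1+\xi/t=\exp(\xi/t)$ lies in $G(\C((t)))$, the bundle $\cJ$ is again a bundle of Albert algebras.

The $A$-component of a global section of $\cJ^+$ is constant. Its polar part therefore lies in $\Sigma\cap A^\perp=0$. Since $\cE$ and $\cE^*$ have no sections, $H^0(\cJ^+)=A$. In the trivialization $1+\xi/t$ of $\cJ$, an element $b\in A$ has the expansion $b-\xi b/t$. By Lemma \ref{lem:xi} we obtain
\begin{equation}\label{eq:recover}
H^0(\cJ)=L,\qquad \cJ^+=\cJ+A\otimes\cO_X,\qquad \cJ_0=(A\otimes\cO_X)\oplus(\cJ^+\cap A^\perp).
\end{equation}
The polar part of $a$ spans a line $e\subset\cJ_p$, which belongs to $\Omega$.

Let $\mathcal N$ be the stack of pairs $(\cJ,e)$, where $\cJ$ is a bundle of Albert algebras with $H^0(\cJ)\cong L$ and $e$ is a point of the corresponding variety $\Omega\subset\PP(\cJ_p)$. It is an $\Omega$-bundle over a dense open substack of the zero-dimensional stack $\Bun_G$. So it is irreducible of dimension $13$, with function field $\KK(\Omega)$. We have defined a rational map $R\dashrightarrow\mathcal N$.

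\begin{prop}\label{prop:hecke}
This map induces an isomorphism $\KK(\Omega)\cong\C(R)^\Gamma$.
\end{prop}

\begin{proof}
The construction is equivariant, so each $\gamma\in\Gamma$ induces an isomorphism between the images of $r$ and $\gamma r$. We claim that every isomorphism $f$ between the images of two general points $r_1,r_2\in R$ arises in this way.

The algebra $L=H^0(\cJ)$ is intrinsic, and the subbundle $L^\perp\subset\cJ$ has no sections. So $a$ is, up to a scalar, the only section of $L^\perp(p)$ with polar part in $e$. The Jordan algebra generated by $L$ and $a$ contains the three elements $a_{ij}m_{ij}+a_{ji}m_{ji}$ and their products. It equals $A$ as soon as $a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$. Hence $f$ preserves $L$ and $A$, and takes $[a_1]$ to $[a_2]$. By \eqref{eq:recover} it induces isomorphisms of the bundles $\cJ^+$ and $\cJ_0$. The value at $p$ of the latter is an element $h\in H$ with $hL=L$ and $h\Sigma_1=\Sigma_2$.

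The group $\Gamma$ surjects onto the stabilizer of $L$ in $\Aut(A)$. After moving $r_2$ by $\Gamma$, we may therefore assume that $f$ is the identity on $A$. Then $f$ comes from an isomorphism $\cE_1\to\cE_2$, and $h\in\SL(E)$. By the last assertion of Lemma \ref{lem:xi}, $h$ preserves each line $\C w_j$, so $h\in T$. Moving $r_2$ again, we may assume $h=1$. Then $\cE_1$ and $\cE_2$ are the same point of $\fX$, and $f$ is the identity. Finally $\exp(-\xi_1/t)\exp(\xi_2/t)$ preserves $J[[t]]$. It is a polynomial in $t^{-1}$ with constant term $1$, so $\xi_1=\xi_2$. This proves the claim.

It follows that the fibres of $R\dashrightarrow\mathcal N$ have dimension at most $\dim\Gamma=4$. As $\dim R=17$ and $\dim\mathcal N=13$, the map is dominant. By the claim, it identifies general $\Gamma$-orbits with general isomorphism classes.
\end{proof}

\begin{cor}\label{cor:eleven}
We have $\KK(G/B)\cong\C(R)^\Gamma\pt{11}$.
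\end{cor}

\begin{proof}
Consider the pairs $e\subset\Sigma$ with $e\perp L$. They form a bundle of five-dimensional quadrics over $G/P_4\cap\PP(L^\perp)$. The part $I$ lying over $\Omega$ is irreducible of dimension $18$, and the rest has dimension $15$. The fibre over any $\Sigma\in G/P_1$ is $\PP(\Sigma\cap L^\perp)$, which has dimension at least $3$ because $\Sigma\perp1$. So $I$ is birational to a $\PP^3$-bundle over $G/P_1$, and $\KK(I)=\KK(G/P_1)\pt3$.

On the other hand, the proof of Proposition \ref{prop:hecke} attaches to a general pair $(\cJ,e)$ a canonical $\Sigma\supset e$, namely the space of polar parts of $A$. This is an equivariant rational section of $Y\times I\to Y\times\Omega$. By Lemma \ref{lem:noname}(2), $\KK(I)=\KK(\Omega)\pt5$.

Finally, $G/B\to G/P_1$ is the bundle of isotropic flags in $\Sigma$, a tower of projectivized equivariant vector bundles. Therefore
\[\KK(G/B)=\KK(G/P_1)\pt9\cong\KK(I)\pt6=\KK(\Omega)\pt{11}.\qedhere\]
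\end{proof}

\subsection{The field of invariants}
Let $Q$ be the quadric $\sum_{i<j}y_{ij}y_{ji}=0$ in the projective space of off-diagonal matrices $y\in\End(E)$. It satisfies the hypotheses of Lemma \ref{lem:Q4}.

\begin{prop}\label{prop:torus}
We have $\C(R)^\Gamma=\C(\fX\times Q)^{N'}\pt3$.
\end{prop}

\begin{proof}
Let $x_k$ and $x_k'$ be the coordinates of $\xi$ along the root vector $u_k^2\otimes w_k$ and along its dual. Choose an isomorphism $\Lie S\cong\mathfrak{sl}_3$ under which $x_k$ and $x'_k$ are the entries in positions $(i,j)$ and $(j,i)$, for $(i,j,k)$ cyclic. This is possible after rescaling the $x_k$ by one constant and the $x'_k$ by another. Let $\theta=(\theta_1,\theta_2,\theta_3)$ be the diagonal of $\xi$. As $\xi$ is a traceless matrix of rank one,
\[\theta_1+\theta_2+\theta_3=0,\qquad x_kx_k'=\theta_i\theta_j,\qquad x_1x_2x_3=\theta_1\theta_2\theta_3 .\]
For $a\in A'$ put
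\[q_k=a_{ij}a_{ji},\qquad y_{ij}=x_i\,x_j'\,a_{ji}\,a_{jk}\,a_{ki}.\]
The torus $T$ scales $y_{ij}$ by the character
\[(\eta_i+2\varepsilon_i)-(\eta_j+2\varepsilon_j)+2(\varepsilon_j-\varepsilon_i)=\eta_i-\eta_j .\]
An element of $S_3$ permutes the indices of $y$, because its signs on $x_i$ and $x_j'$ cancel. The involution $\vartheta$ exchanges $x_ix'_j$ with $x_jx_i'$ and transposes $a$, so it transposes $y$. Moreover
\[y_{ij}y_{ji}=(\theta_1\theta_2\theta_3\,q_1q_2q_3)\,\theta_k .\]
Hence $[y]\in Q$, and $\theta$ lies on the line spanned by $(y_{23}y_{32},y_{31}y_{13},y_{12}y_{21})$. These lines form an $N'$-equivariant line bundle $\mathcal L$ on an open subset of $Q$. We obtain a $\Gamma$-equivariant, $T_U$-invariant map
\[\mathbb O\times\PP(A')\dashrightarrow\mathcal L\times\PP^2,\qquad(\xi,[a])\mapsto\bigl([y],\theta,[q_1:q_2:q_3]\bigr).\]

We check that its general fibres are $T_U$-orbits. The torus $T_U$ acts transitively on the general $\xi$ with given $\theta$, with stabilizer its $2$-torsion subgroup $T_U[2]$. So consider two points $(\xi,[a])$ and $(\xi,[\tilde a])$ with the same image. After rescaling $\tilde a$ they have the same $q_k$, so that $\tilde a_{ij}=r_{ij}a_{ij}$ with $r_{ji}=r_{ij}^{-1}$. Put $\rho=r_{12}r_{23}r_{31}$. For $(i,j,k)$ cyclic, $y_{ij}$ is multiplied by $\rho\, r_{ij}^{-2}$, and $y_{ji}$ by the inverse of this number. These six factors must have a common value $c$, and then $c=\pm1$. The product of the three cyclic ones gives $\rho=c^3=c$, whence $r_{ij}=\pm1$. All such changes of sign come from $T_U[2]$ and the scalar $-1$.

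The source has dimension $9$ and the target has dimension $7$, so the map is a rational quotient by $T_U$. Thus $\C(R)^\Gamma=\C(\fX\times\mathcal L\times\PP^2)^{N'}$, and we conclude by Lemma \ref{lem:noname}.
\end{proof}

The next lemma belongs to the theory of distinguished involutions of Haile, Knus, Rost and Tignol (see \cite[\S19]{KMRT}). We include a proof.

\begin{lem}\label{lem:witt}
Let $K\supset\C$ be a field and let $\mathcal D$ be a $K$-form of the Jordan algebra of $3\times3$ matrices. Let $L_1,L_2\subset\mathcal D$ be forms of the diagonal subalgebra. If the trace form is isotropic on $L_1^\perp$, then it is isotropic on $L_2^\perp$.
\end{lem}

\begin{proof}
Over $\overline K$, the space $L_1^\perp$ is the sum of two totally isotropic subspaces, spanned by $m_{12},m_{23},m_{31}$ and by their transposes. The Galois group permutes these subspaces. Let $y=y_++y_-$ be a nonzero isotropic vector defined over $K$. If $y_+$ and $y_-$ are both nonzero, they span a totally isotropic plane defined over $K$. Otherwise one of the two subspaces is itself defined over $K$. In either case the eight-dimensional space $\mathcal D_0$ of traceless elements is the sum of two hyperbolic planes and a four-dimensional form $\psi$.

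Transposition has determinant $-1$ on $\mathfrak{sl}_3$. So over the discriminant extension $K'$ of $\psi$, the space $\mathcal D_0$ is a twist of $\mathfrak{sl}_3$ by a $\PGL_3$-torsor. The map $\PGL_3\to\SO_8$ lifts to $\Spin_8$, since $\pi_1(\PGL_3)$ has odd order. Hence $\psi_{K'}$ has trivial discriminant and Clifford invariant, and is hyperbolic. A four-dimensional form which is isotropic over its discriminant extension is isotropic \cite[Ch.~2, \S14]{Sch}. Thus $\mathcal D_0$ contains a totally isotropic subspace of dimension $3$, and this meets the subspace $L_2^\perp$ of codimension $2$.
\end{proof}

\begin{thm}\label{thm:F4}
For $G=F_4$, the field $\KK(G/B)$ is rational.
\end{thm}

\begin{proof}
Put $K=\C(\fX)^{N'}$. The algebra $\End(E)=\End(\cE_p)$ descends to a form $\mathcal D$ over $K$. It has two subalgebras as in Lemma \ref{lem:witt}: the first, $L_1$, comes from the diagonal matrices, and the second, $L_2$, from the global endomorphisms of $\cE$. Let $Q_i\subset\PP(L_i^\perp)$ be the four-dimensional quadric of isotropic lines. Then
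\[K(Q_1)=\C(\fX\times Q)^{N'},\qquad K(Q_2)=\C(Y'\times Q\times G'/N')^{N'} .\]
By Lemma \ref{lem:witt}, each quadric has a point over the function field of the other. Hence $K(Q_1)\pt4\cong K(Q_2)\pt4$.

The representation $\mathfrak{sl}(E)$ is equivariantly birational to the rank $2$ bundle of Cartan subalgebras over $G'/N'$. By Lemmas \ref{lem:noname} and \ref{lem:Q4},
\[K(Q_2)\pt2=\C(Y'\times Q)^{N'}\pt8=\C(Y')^{W'}\pt{10},\]
which is rational. So $K(Q_1)\pt4$ is rational. By Corollary \ref{cor:eleven} and Proposition \ref{prop:torus}, we have $\KK(G/B)\cong K(Q_1)\pt{14}$.
\end{proof}

\section{The moduli space is rational in type $E_6$}

In this section $G=E_6$ is the group of linear automorphisms of $J$ preserving the cubic norm, which we now denote by $\det$. The hypersurface $\{\det=1\}$ is the orbit $G/F_4$ of the unit \cite{SV}. We show that a general parabolic $G$-bundle has a canonical reduction to $F_4$ over $X^\circ$.

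\subsection{A section of constant norm}
Let $\cP$ be a $G$-bundle with a full flag $\varphi$ at $p$, and put $V=\cP\times^GJ$. The flag determines a line $\ell\subset V_p$ spanned by an element of rank one. If $H^0(V)=0$, there is a nonzero section $v$ of $V(p)$ with polar part in $\ell$, unique up to a scalar. The cubic $\det$ and its gradient vanish at elements of rank one. So $\det v$ has at most a simple pole, and is constant.

\begin{lem}\label{lem:nonzero}
For general $(\cP,\varphi)$ we have $H^0(V)=0$ and $\det v\ne0$.
\end{lem}

\begin{proof}
The conditions are open, so one example suffices. Let $\cE_1,\cE_2,\cE_3$ be general rank $3$ bundles with trivial determinant. The homomorphism $\SL_3^3\to G$ gives a $G$-bundle with
\[V=\mathcal Hom(\cE_1,\cE_2)\oplus\mathcal Hom(\cE_2,\cE_3)\oplus\mathcal Hom(\cE_3,\cE_1),\]
and $H^0(V)=0$. On the first summand, the norm and the rank are those of matrices.

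Let $\cE_i^+\subset\cE_i(p)$ be the sheaf of sections with polar part in a general line. It is stable of degree $1$, since a destabilizing subbundle would meet $\cE_i$ in a proper subbundle of degree $0$ containing that line, and there are only finitely many subbundles of degree $0$. By Atiyah \cite{At}, there is a single stable bundle of rank $3$ and determinant $\cO_X(p)$. The composite
\[v\colon\ \cE_1\subset\cE_1^+\cong\cE_2^+\subset\cE_2(p)\]
is generically invertible. Its polar part has rank at most one, and is nonzero because $H^0(V)=0$.
\end{proof}

We normalize $\det v=1$. This determines $v$ up to a cube root of unity, that is, up to an automorphism of $(\cP,\varphi)$ given by the centre of $G$.

\subsection{The local structure at the parabolic point}
Let $c_1,c_2,c_3\in L$ be the primitive idempotents, and let $J=\C c_1\oplus J_{16}\oplus J_{10}$ be the Peirce decomposition for $c_1$. The stabilizer of $c_1$ is $\Spin_{10}\ltimes\C^{16}$. For $y\in J_{10}$ we have $\det(ac_1+y)=a\,q(y)$, where $q$ is a nondegenerate quadratic form with $q(c_2+bc_3)=b$. Put
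\[v_0=t^{-1}c_1+c_2+tc_3 .\]

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Every $v\in t^{-1}J[[t]]$ with $\det v=1$ and polar part of rank one lies in the $G(\C[[t]])$-orbit of $v_0$.
\item The stabilizer of $v_0$ in $G(\C[[t]])$ has a dense orbit on the full flags refining the line $\C c_1$. The stabilizer $\cH$ of $v_0$ and of a flag $\varphi_0$ in this orbit is connected and prosolvable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the polar part is $c_1$. Acting by the opposite unipotent radical, with coefficients in $t\C[[t]]$, we remove the $J_{16}$-component. Acting by the centre of the Levi subgroup, we then reach $v=t^{-1}c_1+y$ with $y\in J_{10}[[t]]$. Now $q(y)=t$, so $y(0)$ is a nonzero isotropic vector. The group $\Spin_{10}$ is transitive on the nonzero vectors of any given norm. By Hensel's lemma, an element of $\Spin_{10}(\C[[t]])$ takes $y$ to $c_2+tc_3$.

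(2) Suppose that $h=h_0(1+t\zeta+\cdots)$ fixes $v_0$. Then $h_0c_1=c_1$ and $h_0(c_2+\zeta c_1)=c_2$, where $\zeta c_1\in\C c_1\oplus J_{16}$. So the image of $h_0$ in $\Spin_{10}$ lies in the stabilizer $\Spin_8\ltimes\C^8$ of $c_2$. By Hensel's lemma, every element of this subgroup lifts to an element of $\Spin_{10}(\C[[t]])$ fixing $c_2+tc_3$. The stabilizer of $v_0$ is thus an extension of $\Spin_8\ltimes\C^8$ by a prounipotent group. The flags refining $\C c_1$ form the flag variety of $\Spin_{10}$. On it, $\Spin_8\ltimes\C^8$ has a dense orbit whose stabilizer is a Borel subgroup of $\Spin_8$. As prounipotent groups are connected in characteristic zero, the claim follows.
\end{proof}

\begin{thm}\label{thm:E6}
For $G=E_6$, the field $\KK(G/B)$ is a purely transcendental extension of the corresponding field for $F_4$. In particular it is rational.
\end{thm}

\begin{proof}
Let $\mathfrak B$ be the irreducible scheme of $F_4$-bundles with a formal trivialization at $p$. The loop group $F_4(\C((t)))$ acts on it by regluing \cite{BL,LS}. Choose $g\in G(\C((t)))$ with $gv_0=1$; an element of $\SL_3^3$ acting on $A$ as left multiplication by $\operatorname{diag}(t,1,t^{-1})$ will do. Then $\cH'=g\cH g^{-1}$ is a bounded subgroup of $F_4(\C((t)))$ which contains a congruence subgroup.

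A section of $V$ over $X^\circ$ with $\det v=1$ is the same as a reduction to $F_4$ over $X^\circ$. Hence the stack $\mathfrak B/\cH'$ classifies the triples $(\cP,\varphi,v)$ such that $\det v=1$ and $(v,\varphi)$ is formally isomorphic to $(v_0,\varphi_0)$. By Lemmas \ref{lem:nonzero} and \ref{lem:local}, forgetting $v$ is dominant. It is injective on isomorphism classes where $H^0(V)=0$. So $\KK(G/B)$ is the function field of $\mathfrak B/\cH'$.

Being bounded, $\cH'$ lies in a parahoric subgroup. Its image in the reductive quotient is connected and solvable, so $\cH'$ lies in an Iwahori subgroup $\mathcal I$. All Iwahori subgroups are conjugate, so $\mathfrak B/\mathcal I$ is isomorphic to the stack of $F_4$-bundles with a full flag at $p$. A general object of this stack has no nontrivial automorphism, by Remark \ref{rem:free}. The generic fibre of $\mathfrak B/\cH'\to\mathfrak B/\mathcal I$ is therefore the twist of the variety $\mathcal I/\cH'$ by a torsor under a connected solvable complex group, namely a finite-dimensional quotient of $\mathcal I$. Such torsors over a field are trivial, and homogeneous spaces of such groups are rational \cite{Ro}.
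\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Combine Propositions \ref{prop:onepoint} and \ref{prop:easy} with Theorems \ref{thm:spin}, \ref{thm:F4} and \ref{thm:E6}.
\end{proof}

\begin{rem}\label{rem:E7}
For $E_7$, the $56$-dimensional representation still has a distinguished section $v$. But the invariant is now a quartic, and its value on $v$ may have a double pole, so the argument for constancy does not apply. For $E_8$ the smallest representation is the adjoint one, and a general flag is not the polar part of any section. We do not know whether $M_G^{\bmu}$ is rational in these two cases.
\end{rem}

\section{The fibres of the forgetful map}\label{sec:fibres}

In this section we prove Theorem \ref{thmC}. We first replace the flag by a framing. Let $G_{\rm ad}$ and $B_{\rm ad}$ be the quotients of $G$ and $B$ by the centre. The $B_{\rm ad}$-torsor $G_{\rm ad}\to G/B$ descends to a torsor over the field $\KK(G/B)$, which is necessarily trivial. Hence
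\begin{equation}\label{eq:framed}
\KK(G)=\KK(G/B)\pt{\dim B}.
\end{equation}
With Proposition \ref{prop:model}, this gives the following.

\begin{cor}\label{cor:framed}
For $G$ as in Theorem \ref{thmA}, the moduli space of semistable $G$-bundles on $X$ with a trivialization at $p$ is rational.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmC}]
The base of $\Pi$ has function field $K=\C(Y)^W$. The first assertion follows from Propositions \ref{prop:onepoint} and \ref{prop:easy}. For the second we follow \cite{CKPR}.

Suppose that the generic fibre is stably rational over $K$. By Proposition \ref{prop:onepoint} and \eqref{eq:framed}, so is $\KK(G)=\C(Y\times T\backslash G)^W$. This is the function field of the twist $Z$ of $T\backslash G$ by the $W$-extension $\C(Y)/K$. Over $\overline K$, the variety $Z$ has only constant units, and its Picard group is the weight lattice $X^*(T)$. The Galois group acts on this lattice through its quotient $W$. A smooth compactification $Z^c$ thus gives an exact sequence of Galois lattices
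\[0\to\operatorname{Div}_\infty\to\Pic(Z^c_{\overline K})\to X^*(T)\to0,\]
where $\operatorname{Div}_\infty$ is the permutation lattice of boundary divisors.

As $Z^c$ is stably rational, the middle term becomes a permutation lattice after adding a permutation lattice \cite{Vo}. We add the same lattice to the first term, and take invariants under the absolute Galois group of $\C(Y)$. This preserves exactness, because $H^1$ of a permutation lattice vanishes. We obtain an exact sequence of $W$-lattices
\[0\to\Lambda_2\to\Lambda_1\to X^*(T)\to0\]
with $\Lambda_1$ and $\Lambda_2$ permutation lattices. By \cite[Theorem 0.4]{CKPR}, the weight lattice of a simple simply connected group admits such a resolution only in types $A_n$, $C_n$ and $G_2$.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[AKL]{AKL} R. Alvarenga, I. Kaur and F. Loray, \emph{Moduli of parabolic bundles on an elliptic curve}, arXiv:2605.25087 (2026).

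\bibitem[AFR]{AFR} D. Anderson, M. Florence and Z. Reichstein, \emph{The Lie algebra of type $G_2$ is rational over its quotient by the adjoint action}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013).

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BaS]{BaS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015), 1--49.

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 335--340.

\bibitem[BeS]{BeS} I. N. Bernshtein and O. V. Shvartsman, \emph{Chevalley's theorem for complex crystallographic Coxeter groups}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem[BR]{BR} U. Bhosle and A. Ramanathan, \emph{Moduli of parabolic $G$-bundles on curves}, Math. Z. \textbf{202} (1989), 161--180.

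\bibitem[BH]{BH} I. Biswas and N. Hoffmann, \emph{Some moduli stacks of symplectic bundles on a curve are rational}, Adv. Math. \textbf{219} (2008).

\bibitem[BY]{BY} H. U. Boden and K. Yokogawa, \emph{Rationality of moduli spaces of parabolic bundles}, J. London Math. Soc. (2) \textbf{59} (1999), 461--478.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CKPR]{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u\i, V. L. Popov and Z. Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. \textbf{147} (2011), 428--466; arXiv:0901.4358.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 113--186.

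\bibitem[FGL]{FGL} D. Fr\u{a}\c{t}il\u{a}, S. Gunningham and P. Li, \emph{The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves}, arXiv:2007.03229.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Holomorphic principal bundles over elliptic curves}, I and II, arXiv:math/9811130 and arXiv:math/0006174.

\bibitem[Ho]{Ho} N. Hoffmann, \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007), Art. ID rnm010.

\bibitem[KS]{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. (N.S.) \textbf{10} (1999), 519--535.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[La]{La} Y. Laszlo, \emph{About $G$-bundles over elliptic curves}, Ann. Inst. Fourier \textbf{48} (1998), 413--424.

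\bibitem[LS]{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 499--525.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. (4) \textbf{61} (1963), 97--120.

\bibitem[Sch]{Sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[Se]{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[SV]{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

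\bibitem[TW]{TW} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier \textbf{53} (2003), 713--748.

\bibitem[Vo]{Vo} V. E. Voskresenski\u\i, \emph{Algebraic groups and their birational invariants}, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
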